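# Universal Scanning and Prediction of Multi-Dimensional Data by Random Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of sequentially scanning and predicting ("scandicting") a data array whose distribution is unknown. Cohen, Merhav and Weissman proved that a single sequence of schemes attains, asymptotically, the least possible expected loss on every stationary random field over a finite alphabet. Their proof applies exponential weighting to all the scandictors of a block, which have to be quantized and counted for this purpose.

We give a shorter proof, based on a different scheme: read a few blocks at random, pick a scandictor which is good for them, and use it on all the other blocks. The only probabilistic estimate required is the variance of a binomial random variable. The proof covers every bounded loss function and every prediction space. It also yields a universal scandictor which is deterministic.

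*Index Terms*: Universal scandiction, random sampling, stationary random field, empirical distribution, individual image.

## 1 Introduction

Consider a decision maker who must visit every site of an $n\times n$ image, guessing the value at each site before it is revealed. Each guess incurs a loss. The values seen so far may be used to form the next guess, and also to decide which site to visit next. The aim is to keep the total loss small. Predictive image coding is the standard example, since the encoder may choose both the predictor and the order of the pixels.

In [1], Lempel and Ziv showed that for finite-state lossless compression one fixed order, the Peano-Hilbert scan, is asymptotically optimal. General loss functions were treated by Merhav and Weissman in [2]. They called a scanner-predictor pair a *scandictor*, and called the least asymptotic expected loss per site the *scandictability* of the random field.

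The main theorem of Cohen, Merhav and Weissman [3, Theorem 8] states that the scandictability of a stationary field can be attained without knowing its distribution. In their proof, the image is cut into $m\times m$ blocks, and every scandictor for a block is treated as an expert. A regret bound for exponential weighting is derived from a potential function and Hoeffding's inequality. The scanners and predictors of a block are then counted, to check that the regret is negligible. An infinite prediction space requires a further quantization step, for which the loss is assumed to be Lipschitz. The same method is applied to noisy data in [4], and we know of no other published proof.

The counting could be avoided by a scheme of Lomnitz and Feder [5], whose regret depends on the number of outcomes rather than on the number of experts. That route, however, still needs the regret analysis of an on-line algorithm, in this case of the perturbed-leader type.

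In this paper we keep the blocks of [3] but use no on-line learning. Algorithms such as exponential weighting are built for data arriving in an order which the learner does not control. A scanner does control the order. In particular, it can begin with randomly chosen blocks, and these form an i.i.d. sample from the blocks of the image, whatever the image is. One decision based on this sample is enough.

The ingredients are known in other contexts. Using the Bayes rule for an estimate of the empirical distribution goes back to the compound decision theory of Robbins [6] and of Hannan and Robbins [7]. Training on a small random part of the input, and applying the result to the rest, is the method of Devanur and Hayes [8] for on-line matching. Bernasconi *et al.* [9] analyze empirical risk minimization on randomly ordered data, and point out that a learner who controls the order can obtain i.i.d.-type guarantees by shuffling. Our contribution is the observation that these ideas reduce the theorem of [3] to a few lines.

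Section 2 gives the definitions. Section 3.1 contains the theorem and its entire proof, which relies on none of the cited results. Section 3.2 records two by-products, and Section 4 concludes.

## 2 Problem Formulation

We work in the setting of [2] and [3]. Let $A$ be a finite alphabet, let $D$ be any nonempty set of predictions, and let $l:A\times D\to[0,\infty)$ be a bounded loss function. After rescaling, we assume $0\le l\le 1$.

Put $V_n=\{0,\dots,n-1\}^2$. A random field $X$ with distribution $Q$ on $A^{\mathbb Z^2}$ is *stationary* if $Q$ is invariant under translations. The restriction of $X$ to $V_n$ is denoted by $X_{V_n}$, and its distribution by $Q_{V_n}$. Lower case letters denote individual images.

**Definition 1 ([2]).** A *scandictor* $s=(\Psi,F)$ for $V_n$ consists of maps $\Psi_t:A^{t-1}\to V_n$ and $F_t:A^{t-1}\to D$, for $1\le t\le n^2$. Given the $t-1$ values already observed, $\Psi_t$ selects the next site and $F_t$ predicts the value there. On every image, each site must be visited exactly once. The cumulative loss of $s$ on $x\in A^{V_n}$ is

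$$L_s(x)=\sum_{t=1}^{n^2} l\big(x_{\Psi_t},F_t(x_{\Psi_1},\dots,x_{\Psi_{t-1}})\big).$$

Let $\mathcal S(V_n)$ be the set of these scandictors. As in [3], we allow *randomized* scandictors, that is, members of $\mathcal S(V_n)$ drawn independently of the data. Expectation over this randomization is denoted by $E$, and expectation over the field by $E_Q$.

For $s\in\mathcal S(V_m)$ and a distribution $P$ on $A^{V_m}$, the expected loss per site is

$$\ell(s,P)=\sum_{a\in A^{V_m}}P(a)\,\frac{L_s(a)}{m^2}.$$

This is a linear function of $P$ with coefficients in $[0,1]$. Hence, for every $s$,

$$|\ell(s,P)-\ell(s,P')|\le\|P-P'\|_1=\sum_a|P(a)-P'(a)|. \tag{1}$$

The *scandictability* of $Q$ is defined by

$$U(l,Q)=\lim_{n\to\infty}U_n,\qquad U_n=\inf_{s\in\mathcal S(V_n)}\ell(s,Q_{V_n}). \tag{2}$$

For stationary $Q$, the limit was shown to exist in [2, Theorem 1]. We need not assume this, as it follows from the proof below.

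## 3 Universal Scandiction

We first state the theorem and describe the algorithm. We then bound the loss of the algorithm on an individual image, and obtain the theorem by averaging over the field.

### 3.1 A Universal Scandictor Based on Sampling

**Theorem 2.** *Let $A$ be finite and let $l$ be bounded. There is a sequence of randomized scandictors $s_n$ for $V_n$, not depending on $Q$, such that for every stationary $Q$,*

$$\lim_{n\to\infty}E_QE\,\frac1{n^2}L_{s_n}(X_{V_n})=U(l,Q). \tag{3}$$

In words, ignorance of the distribution costs nothing in the limit. This is [3, Theorem 8], without its assumption that $D$ is finite, or that $D$ is bounded and $l$ is Lipschitz.

Fix $1\le m\le n$. Cut an image $x\in A^{V_n}$ into $N=\lfloor n/m\rfloor^2$ disjoint $m\times m$ blocks $x^1,\dots,x^N$, each regarded as an element of $A^{V_m}$. This leaves a margin of at most $2mn$ sites. The algorithm is as follows.

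1. Draw $n$ indices $I_1,\dots,I_n$ independently and uniformly from $\{1,\dots,N\}$. Scan the margin and the blocks drawn, in a fixed order and with a constant prediction. A block drawn several times is scanned only once.
2. Let $\hat P$ be the empirical distribution of $x^{I_1},\dots,x^{I_n}$, counting repetitions. Choose $\hat s\in\mathcal S(V_m)$ such that
$$\ell(\hat s,\hat P)\le\inf_{s\in\mathcal S(V_m)}\ell(s,\hat P)+\frac1n, \tag{4}$$
and apply $\hat s$ to each of the remaining blocks in turn.

A choice of $\hat s$ is fixed in advance for each of the finitely many possible values of $\hat P$. Given the indices, every action is then determined by values already observed, and every site is visited once. The algorithm is therefore a randomized scandictor, and it does not depend on $Q$.

Let $L_{alg}(x)$ be its cumulative loss, and let $P_x$ be the empirical distribution of all the blocks $x^1,\dots,x^N$.

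**Proposition 3.** *For every image $x\in A^{V_n}$ and every $s\in\mathcal S(V_m)$,*

$$E\,\frac1{n^2}L_{alg}(x)\le\ell(s,P_x)+\delta(m,n),\qquad\text{where}\quad \delta(m,n)=\frac{(m+1)^2}{n}+\frac{|A|^{m^2}}{\sqrt n}. \tag{5}$$

*Proof.* Step 1 visits at most $nm^2+2mn$ sites, and loses at most $1$ at each. Since losses are non-negative, Step 2 loses at most

$$\sum_{i=1}^N L_{\hat s}(x^i)=Nm^2\,\ell(\hat s,P_x)\le n^2\,\ell(\hat s,P_x).$$

Using (1) and then (4), we get

$$
\begin{aligned}
\frac1{n^2}L_{alg}(x)&\le \ell(\hat s,P_x)+\frac{m^2+2m}{n}\\
&\le \ell(\hat s,\hat P)+\|\hat P-P_x\|_1+\frac{m^2+2m}{n}\\
&\le \ell(s,\hat P)+\|\hat P-P_x\|_1+\frac{(m+1)^2}{n}.
\end{aligned}\tag{6}
$$

For each of the $|A|^{m^2}$ patterns $a$, the count $n\hat P(a)$ is binomial with parameters $n$ and $P_x(a)$. Thus

$$E\hat P(a)=P_x(a),\qquad E|\hat P(a)-P_x(a)|\le\sqrt{\operatorname{Var}\hat P(a)}\le\frac1{\sqrt n}.$$

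It follows that $E\,\ell(s,\hat P)=\ell(s,P_x)$ and $E\|\hat P-P_x\|_1\le|A|^{m^2}/\sqrt n$. Taking expectations in (6) gives (5). $\square$

*Proof of Theorem 2.* By stationarity, each block of $X_{V_n}$ has distribution $Q_{V_m}$, so $E_Q\,\ell(s,P_{X_{V_n}})=\ell(s,Q_{V_m})$. Average (5) over the field, and then take the infimum over $s$. This gives the right-hand inequality in

$$U_n\le E_QE\,\frac1{n^2}L_{alg}(X_{V_n})\le U_m+\delta(m,n). \tag{7}$$

The left-hand inequality holds because the algorithm is a member of $\mathcal S(V_n)$ for each value of the indices.

Letting $n\to\infty$ with $m$ fixed shows that $\limsup_n U_n\le\inf_m U_m$. Hence the limit $U(l,Q)$ in (2) exists.

Finally, for $n\ge2$, let $s_n$ be the algorithm with $m=\lceil(\log n)^{1/3}\rceil$. Then $m\to\infty$ and $|A|^{m^2}=n^{o(1)}$, so $\delta(m,n)\to0$. Both ends of (7) tend to $U(l,Q)$, which proves (3). $\square$

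Two features account for the brevity of the proof. First, inequality (1) holds for all scandictors at once. It therefore applies to the data-dependent choice $\hat s$, and the size of $\mathcal S(V_m)$ plays no role. This is why neither counting nor quantization appears.

Second, the sample is used to estimate $P_x$ rather than $Q_{V_m}$. The latter cannot in general be learned from one image: take a field which is all zeros or all ones according to a single toss of a coin of unknown bias. The independence needed to estimate $P_x$ comes from the scanner itself, so no ergodic theorem or mixing condition is required.

### 3.2 Deterministic Scandictors and Finite Sets

The two results in this subsection are not needed for Theorem 2, and their proofs are in the Appendix.

The universal scandictor of [3] is randomized, and so is ours. On a stationary field, however, the expectation over the indices can be reproduced by using each possible list of indices in its own part of the image.

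**Corollary 4.** *The scandictors in Theorem 2 can be taken to be deterministic.*

Sampling also gives the finite-set theorem [3, Theorem 4], in which the alphabet may be infinite. In that case all maps are assumed measurable, and $\ell(s,P)$ is the integral of $L_s/m^2$ with respect to $P$.

**Proposition 5.** *Let $A$ be discrete or the real line, and let $l$ be bounded. For each $n$, let $\mathcal F_n\subset\mathcal S(V_n)$ have $\lambda<\infty$ elements. There are randomized scandictors $s_n$, not depending on $Q$, such that for every stationary $Q$,*

$$\liminf_{n\to\infty}E_QE\,\frac1{n^2}L_{s_n}(X_{V_n})\le\liminf_{n\to\infty}\min_{s\in\mathcal F_n}\ell(s,Q_{V_n}).$$

*The same holds with $\limsup$ on both sides.*

## 4 Conclusion

We showed that universal scandiction of stationary fields requires only one random sample of blocks and one decision based on it. The freedom to choose the scan, which makes the class of competing schemes so large, is also what makes this sample available.

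The algorithm of [3] retains two advantages which the theorem does not measure. It visits the blocks in raster order, whereas ours needs random access. Moreover, for the block size used here, its bound on the excess over $U_m$ is $n^{-1+o(1)}$, whereas ours is $n^{-1/2+o(1)}$. Neither analysis bounds the remaining gap $U_m-U(l,Q)$. It would be interesting to know how fast this gap closes for natural classes of sources, such as Markov random fields.

## A Appendix

### A.1 Proof of Corollary 4

We use the standard devices of enumerating random seeds and time sharing. For $r\ge2$, the scandictor $s_r$ of Theorem 2 is a uniform choice from a list of $J\le r^{2r}$ deterministic scandictors, one for each value of $(I_1,\dots,I_r)$. Let $u_r$ be its expected loss per site, so that $u_r\to U(l,Q)$.

For $n\ge64$, let $r$ be the largest integer with $r^{2r+2}\le n$. Then $rJ\le n/r$, and $r\to\infty$ with $n$. Cut $V_n$ into squares of side $rJ$, and scan the margin, which has at most $2rJn\le 2n^2/r$ sites, with a constant prediction. Each square consists of $J^2$ tiles of side $r$. Apply each scandictor on the list to $J$ of these tiles.

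By stationarity, the expected loss per site on each square is exactly $u_r$. The resulting deterministic scandictor $s'_n$ therefore satisfies

$$U_n\le\ell(s'_n,Q_{V_n})\le u_r+\frac2r,$$

and both ends tend to $U(l,Q)$. $\square$

### A.2 Proof of Proposition 5

In Step 2 of the algorithm, let $\hat s$ minimize $\ell(s,\hat P)$ over $s\in\mathcal F_m$, with ties broken in a fixed order. Then (6) holds for every $s\in\mathcal F_m$, with $\|\hat P-P_x\|_1$ replaced by

$$\sum_{s'\in\mathcal F_m}|\ell(s',\hat P)-\ell(s',P_x)|.$$

For a fixed image $x$, each $\ell(s',\hat P)$ is an average of $n$ i.i.d. variables in $[0,1]$ with mean $\ell(s',P_x)$. The sum therefore has expectation at most $\lambda/\sqrt n$. Averaging over the field as before, we get

$$E_QE\,\frac1{n^2}L_{alg}(X_{V_n})\le\min_{s\in\mathcal F_m}\ell(s,Q_{V_m})+\frac{(m+1)^2}{n}+\frac{\lambda}{\sqrt n}.$$

Take $m=\lfloor n^{1/3}\rfloor$. The last two terms tend to zero. Since $m$ is non-decreasing in $n$ and takes every positive integer value, the first term has the same $\liminf$ and $\limsup$ as the sequence $\min_{s\in\mathcal F_n}\ell(s,Q_{V_n})$. $\square$

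## References

[1] A. Lempel and J. Ziv, "Compression of two-dimensional data," *IEEE Trans. Inform. Theory*, vol. 32, no. 1, pp. 2–8, 1986.

[2] N. Merhav and T. Weissman, "Scanning and prediction in multidimensional data arrays," *IEEE Trans. Inform. Theory*, vol. 49, no. 1, pp. 65–82, 2003.

[3] A. Cohen, N. Merhav and T. Weissman, "Scanning and sequential decision making for multidimensional data – Part I: The noiseless case," *IEEE Trans. Inform. Theory*, vol. 53, no. 9, 2007. Theorem numbers refer to arXiv:cs/0609049, Sections 3.2 and 3.4.

[4] A. Cohen, T. Weissman and N. Merhav, "Scanning and sequential decision making for multidimensional data – Part II: The noisy case," *IEEE Trans. Inform. Theory*, vol. 54, no. 12, 2008. arXiv:0705.2854.

[5] Y. Lomnitz and M. Feder, "A universal probability assignment for prediction of individual sequences," arXiv:1301.6408, 2013.

[6] H. Robbins, "Asymptotically subminimax solutions of compound statistical decision problems," in *Proc. Second Berkeley Symp. Math. Statist. Probab.*, 1951.

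[7] J. F. Hannan and H. Robbins, "Asymptotic solutions of the compound decision problem for two completely specified distributions," *Ann. Math. Statist.*, vol. 26, no. 1, pp. 37–51, 1955.

[8] N. R. Devanur and T. P. Hayes, "The adwords problem: Online keyword matching with budgeted bidders under random permutations," in *Proc. ACM Conference on Electronic Commerce*, 2009.

[9] M. Bernasconi, A. Celli, R. Colini-Baldeschi, F. Fusco, S. Leonardi and M. Russo, "Online learning in the random order model," arXiv:2510.02820, 2025.
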